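\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Hf}{\mathcal{H}^f_{m\times n}}
\newcommand{\minf}{\tilde f_\epsilon(m,n)}

\title{A Short Proof That Short XORs Suffice for Model Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hashing-based model counters add random parity constraints to a formula and
test whether a solution survives. Zhao, Chaturapruek, Sabharwal, and Ermon gave
necessary and sufficient conditions on the asymptotic density of these
constraints. We give a short, self-contained proof of their theorem, with all
of its constants. An elementary inequality between exponentials bounds the
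second moment in one step, for every ratio of constraints to variables. The
proof needs no estimates of entropy, binomial tails, or Hamming balls. As a
byproduct, we determine the exact leading constant of the minimum density when
the number of constraints is a sublinear power of the number of variables.
\end{abstract}

\section{Introduction}

Counting the satisfying assignments of a Boolean formula is \#P-complete
(Valiant 1979), but the count can be approximated with a satisfiability oracle
(Stockmeyer 1985). Practical counters do this by adding random parity, or XOR,
constraints until few or no solutions remain (Gomes, Sabharwal, and Selman 2006;
Chakraborty, Meel, and Vardi 2013). Solvers handle short constraints much
better than long ones, so one wants to know how short they can be.

Ermon et al.\ (2014) gave a computable sufficient condition. Zhao et al.\ (2016)
then described the asymptotics for $m$ constraints on $n$ variables. A density
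of order $(\log m)/m$ is necessary, it is sufficient when $m=\alpha n$, and
order $(\log^2 m)/m$ is sufficient when $m=\alpha n^\beta$. Their necessity
proof takes a few lines. Their sufficiency proof treats the two regimes
separately and uses nine lemmas. It also imports the variance bound of Ermon
et al., the entropy bound on binomial sums, and an estimate for the inverse
entropy function. According to Meel and Akshay (2020), Asteris and Dimakis
(2016) independently obtained the same order of density in the linear regime.

The shortest related argument we know of is due to Bogdanov and Guo (2013), who
studied the same matrices as randomness extractors. They expand the collision
probability by the binomial theorem and estimate three ranges of the resulting
sum, using H\"older's inequality with an exponent tuned to each term and an
entropy bound on the binomial tail. This gives the right order of density, but
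not the theorem of Zhao et al. Their error term carries an unspecified constant
factor, and their density for $m=\alpha n^\beta$ is larger by a factor of about
$2.9$.

\emph{We prove the full theorem from the same expansion, by bounding all of its
terms with a single pointwise inequality.} The inequality amounts to the fact
that a product of two positive numbers is positive. It replaces the division
into ranges, H\"older's inequality, and the tail estimate. The only other
ingredient is a short induction on the number of variables, which is needed
just for the constant in the regime $m=\alpha n^\beta$.

The same calculation in fact improves that constant by a factor of $2\log 2$,
and we show separately that the improved constant is optimal.

\section{Preliminaries: Sparse Hashing and Shattering}

We write $d(x,y)$ for Hamming distance and set $0^0=1$. Logarithms are natural
unless a base is shown. The definitions below are those of Zhao et al.\ (2016).

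\begin{mydef}
For $f\in[0,1/2]$, a random member of the family $\Hf$ is the map
$h(x)=Ax+b \bmod 2$. The entries of $A\in\{0,1\}^{m\times n}$ equal $1$ with
probability $f$, those of $b\in\{0,1\}^m$ equal $1$ with probability $1/2$, and
all entries are independent.
\end{mydef}

\begin{mydef}
For $S\subseteq\{0,1\}^n$, let $S(h)$ count the points $x\in S$ with $h(x)=0$.
The family \emph{$\epsilon$-shatters} $S$ if $\Pr[S(h)\ge1]\ge 1/2+\epsilon$.
\end{mydef}

\begin{mydef}
The \emph{minimum constraint density} $\minf$ is the least $f\in[0,1/2]$ for
which $\Hf$ $\epsilon$-shatters every set of size $2^{m+c}$ with $c\ge2$. It is
$\infty$ if there is no such $f$.
\end{mydef}

We assume $n\ge m+2$ throughout, since otherwise there are no sets to shatter.
A superset of a shattered set is shattered, so only sets of size $2^{m+2}$
matter. The probabilities involved are polynomials in $f$, so a finite minimum
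is attained.

\section{Bounds on the Minimum Constraint Density}

Our goal is the following statement.\footnote{Zhao et al.\ do not name the base
of $\log$. Their proofs of parts 1 and 2 use natural logarithms, while the
binomial estimate behind part 3 uses base $2$. We prove all three parts with
natural logarithms, which is the stronger reading of the upper bounds.}

\begin{theorem}[Zhao et al.\ 2016, Theorem 2]\label{thm:main}
Fix $\kappa>1$ and $\alpha,\beta\in(0,1)$.
\begin{enumerate}
\item There is an $M_\kappa$ such that, for all $\epsilon>0$ and $m\ge M_\kappa$,
\[ \minf>\frac{\log m}{\kappa m}. \]
\item If $\epsilon\in(0,\frac3{10})$, $m=\alpha n$, and $n$ is large enough, then
\[ \minf\le\Bigl(3.6-\frac54\log_2\alpha\Bigr)\frac{\log m}{m}. \]
\item If $\epsilon\in(0,\frac3{10})$, $m=\alpha n^\beta$, and $n$ is large
enough, then
\[ \minf\le\frac{\kappa(1-\beta)}{2\beta}\,\frac{\log^2 m}{m}. \]
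\end{enumerate}
\end{theorem}

For part 1 we keep the subcube argument of Zhao et al. Parts 2 and 3 both
follow by substitution into one bound, valid for $\epsilon\in(0,\frac3{10})$,
all large $m$, and all $n\ge m+2$:
\begin{equation}\label{eq:unified}
\minf\le\Bigl(3.6+\frac12\log\frac nm\Bigr)\frac{\log m}{m}.
\end{equation}
This is the case $(C,\gamma,\theta)=(3.6,\,0.6,\,1.2)$ of the next theorem.

\begin{theorem}\label{thm:upper}
Fix $\theta>1$ and $C,\gamma>0$ with $\gamma+3e^{-C}<\log2$. Let
\[
L=C+\frac12\log\frac nm,\qquad
f=\min\Bigl\{\frac12,\ \frac{\theta L}{2\gamma}\,\frac{\log m}{m}\Bigr\}.
\]
Then $\Pr[S(h)\ge1]\ge 4/5-o(1)$ as $m\to\infty$, uniformly over $n\ge m+2$ and
over sets $S\subseteq\{0,1\}^n$ of size $2^{m+2}$.
\end{theorem}

The idea is as follows. The normalized second moment of $S(h)$ equals
$\sum_j\binom mj\Exp[(1-2f)^{jD}]$, where $D$ is the distance between two random
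points of $S$. The sum is hard to evaluate only because the exponent contains
the product $jD$. We dominate each term by three exponentials whose exponents
are \emph{linear} in $j$ and $D$. Each of these factors, so only the generating
functions of $\binom mj$ and of $D$ remain. The binomial theorem gives the
first, and an induction bounds the second. The appendix contains the complete
proofs.

\section{The Exact Constant for Sublinearly Many Constraints}

A different choice of parameters in Theorem~\ref{thm:upper} gives the best
possible form of part 3. This result is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sharp}
Fix $\epsilon\in(0,\frac3{10})$ and $\alpha,\beta\in(0,1)$, and let
$m=\alpha n^\beta$. As $n\to\infty$,
\[ \minf=(1+o(1))\,\frac{1-\beta}{4\beta\log 2}\,\frac{\log^2m}{m}. \]
\end{theorem}

The matching lower bound comes from vectors of low Hamming weight. Bogdanov and
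Guo (2013) used low-weight sources to show that their extractors have optimal
sparsity, up to a constant factor, for $n^{0.99}\le m\le n/6$.

\section{Conclusions}

Both sufficient conditions of Zhao et al.\ follow from one second moment
calculation, which becomes short once the product in the exponent is
linearized. The calculation gives the optimal leading constant when
$m=\alpha n^\beta$. We have not determined the optimal constant when
$m=\alpha n$.

\section{References}
{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Asteris, M., and Dimakis, A.~G. 2016. LDPC codes for discrete
integration. Technical report.
\item Bogdanov, A., and Guo, S. 2013. Sparse extractor families for all the
entropy. In \emph{Proc.\ ITCS}. arXiv:1207.6260.
\item Bollob\'as, B.; Lee, J.; and Letzter, S. 2016. Eigenvalues of subgraphs
of the cube. arXiv:1605.06360.
\item Chakraborty, S.; Meel, K.~S.; and Vardi, M.~Y. 2013. A scalable
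approximate model counter. In \emph{Proc.\ CP}, 200--216.
\item Ermon, S.; Gomes, C.~P.; Sabharwal, A.; and Selman, B. 2014. Low-density
parity constraints for hashing-based discrete integration. In
\emph{Proc.\ ICML}, 271--279.
\item Gallager, R.~G. 1965. A simple derivation of the coding theorem and some
applications. \emph{IEEE Transactions on Information Theory} 11(1):3--18.
\item Gomes, C.~P.; Sabharwal, A.; and Selman, B. 2006. Model counting: A new
strategy for obtaining good bounds. In \emph{Proc.\ AAAI}, 54--61.
\item Meel, K.~S., and Akshay, S. 2020. Sparse hashing for scalable approximate
model counting: Theory and practice. In \emph{Proc.\ LICS}. arXiv:2004.14692.
\item Rashtchian, C., and Raynaud, W. 2019. Edge isoperimetric inequalities for
powers of the hypercube. arXiv:1909.10435.
\item Stockmeyer, L. 1985. On approximation algorithms for \#P. \emph{SIAM
Journal on Computing} 14(4):849--861.
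\item Valiant, L. 1979. The complexity of enumeration and reliability problems.
\emph{SIAM Journal on Computing} 8(3):410--421.
\item Zhao, S.; Chaturapruek, S.; Sabharwal, A.; and Ermon, S. 2016. Closing
the gap between short and long XORs for model counting. In \emph{Proc.\ AAAI}.
arXiv:1512.08863.
\end{list}}

\section{Appendix: Proof of Theorem~\ref{thm:main}}

\subsection{Part I: Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main} (part 1), after Zhao et al.]
Let $f\le(\log m)/(\kappa m)$ and $S=\{0,1\}^{m+2}\times\{0\}^{n-m-2}$. The
$i$th constraint rules out all of $S$ if it contains none of the first $m+2$
variables and $b_i=1$. These $m$ events are independent, and each has
probability at least
\[
\frac12\Bigl(1-\frac{\log m}{\kappa m}\Bigr)^{m+2}=m^{-1/\kappa+o(1)}.
\]
Hence $\Pr[S(h)\ge1]\le\exp(-m^{1-1/\kappa+o(1)})$. This is less than $1/2$
once $m$ exceeds a threshold that depends only on $\kappa$.
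\end{proof}

\subsection{Part II: Upper Bound in Both Regimes}

The first lemma removes the product from the exponent.

\begin{lemma}\label{lem:linear}
For $u,v\ge0$, $s>0$, and $\tau\ge1$,
\[ e^{-\tau uv/s}\le e^{-\tau u}+e^{-\tau v}+e^{s-u-v}. \]
\end{lemma}

\begin{proof}
If $v\ge s$, the first term on the right suffices. If $u\ge s$, the second
does. Otherwise $(s-u)(s-v)>0$, so $\tau uv/s\ge uv/s>u+v-s$, and the third
does.
\end{proof}

The second lemma bounds the generating function of the distances in a set of
size $2^k$. In effect, it replaces the dimension $n$ by $2\sqrt{nk}$. This
square-root scale is known from compression arguments (Bollob\'as, Lee, and
Letzter 2016; Rashtchian and Raynaud 2019), and Meel and Akshay (2020) applied
it to sparse hashing. The form we need follows from the usual induction on
coordinates, familiar from isoperimetric and hypercontractive inequalities on
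the cube.

\begin{lemma}\label{lem:dist}
Let $t\in[0,1]$ and $\lambda>0$. If $S\subseteq\{0,1\}^n$ and $|S|\le2^k$, then
\[ W(S):=\sum_{x,y\in S}t^{d(x,y)}\le|S|\,e^{t(\lambda k+n/\lambda)}. \]
\end{lemma}

\begin{proof}
Take independent signs $\sigma_i\in\{-1,1\}$ of mean $t$, and put
$F_S=\sum_{x\in S}\prod_i\sigma_i^{x_i}$. Then $W(S)=\Exp[F_S^2]$.

We induct on $n$, for all $k$ at once. If $n=0$, then either $S$ is empty, or
$W(S)=|S|=1$ and $k\ge0$. If $n\ge1$, split $S$ by its last coordinate into
$S_0,S_1\subseteq\{0,1\}^{n-1}$. Flipping that coordinate if necessary, we may
assume $|S_1|\le2^{k-1}$. Since $F_S=F_{S_0}+\sigma_nF_{S_1}$ and
$2F_{S_0}F_{S_1}\le F_{S_0}^2/\lambda+\lambda F_{S_1}^2$,
\[
W(S)=W(S_0)+W(S_1)+2t\,\Exp[F_{S_0}F_{S_1}]
\le e^{t/\lambda}\,W(S_0)+e^{t\lambda}\,W(S_1).
\]
Now apply the induction hypothesis. For $S_0$, the drop from $n$ to $n-1$
cancels the factor $e^{t/\lambda}$. For $S_1$, the drop from $k$ to $k-1$
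cancels the factor $e^{t\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\rho=1-2f$, and let $D$ be the distance between two independent uniform
points of $S$. A row $a$ of $A$ satisfies
$\Exp[(-1)^{a\cdot(x+y)}]=\rho^{d(x,y)}$, so it gives $x$ and $y$ the same
parity with probability $(1+\rho^{d(x,y)})/2$. Since $b$ is uniform,
\[
\Pr[h(x)=0]=2^{-m},\qquad
\Pr[h(x)=h(y)=0]=4^{-m}\bigl(1+\rho^{d(x,y)}\bigr)^m.
\]
By the Cauchy--Schwarz inequality, $\Pr[S(h)\ge1]\ge1/R$, where
\[
R=\frac{\Exp[S(h)^2]}{\Exp[S(h)]^2}=\Exp\bigl[(1+\rho^D)^m\bigr]
=\sum_{j=0}^m\binom mj\Exp[\rho^{jD}].
\]
It therefore suffices to show that $R\le5/4+o(1)$.

Let $\tau=(\theta\log m)/C$, which is at least $1$ for large $m$. Our choice of
$f$ gives $\rho\le e^{-\tau CL/(\gamma m)}$, including when $f=1/2$ and
$\rho=0$. Lemma~\ref{lem:linear} with $u=Cj$, $v=LD$, and $s=\gamma m$ yields
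\[
\rho^{jD}\le e^{-\tau Cj}+e^{-\tau LD}+e^{\gamma m}\,e^{-Cj}\,e^{-LD}.
\]
Multiply by $\binom mj$, sum over $j$, and take expectations. This gives
\begin{equation}\label{eq:R}
R\le P(\tau)+2^mQ(\tau)+e^{\gamma m}P(1)\,Q(1),
\end{equation}
where $P(r)=\sum_j\binom mje^{-rCj}$ and $Q(r)=\Exp[e^{-rLD}]$. For $r\ge1$ we
have
\begin{equation}\label{eq:PQ}
P(r)=(1+e^{-rC})^m\le\exp\bigl(me^{-rC}\bigr),\qquad
Q(r)\le2^{-m-2}\exp\bigl((2m+2)e^{-rC}\bigr).
\end{equation}
The second bound is Lemma~\ref{lem:dist} with $k=m+2$, $\lambda=\sqrt{n/m}$,
and $t=e^{-rL}$. Indeed, $Q(r)=W(S)/|S|^2$, while $t\le e^{-rC}/\lambda$ and
$\lambda k+n/\lambda=(2m+2)\lambda$.

Substituting \eqref{eq:PQ} into \eqref{eq:R}, and using
$e^{-\tau C}=m^{-\theta}$, we obtain
\[
R\le\exp\bigl(m^{1-\theta}\bigr)
+\frac14\exp\bigl((2m+2)m^{-\theta}\bigr)
+\frac14\exp\bigl((\gamma+3e^{-C}-\log2)\,m+2e^{-C}\bigr).
\]
The three terms do not depend on $n$ or $S$. By the assumptions on $\theta$,
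$\gamma$, and $C$, they tend to $1$, $1/4$, and $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (parts 2 and 3)]
Take $(C,\gamma,\theta)=(3.6,\,0.6,\,1.2)$. This is allowed because
$e^{-3.6}<0.03$ and $0.69<\log2$. Since $1/2+\epsilon<4/5$,
Theorem~\ref{thm:upper} gives \eqref{eq:unified} for all large $m$.

If $m=\alpha n$, then
$\frac12\log\frac nm=\frac12\log\frac1\alpha\le\frac54\log_2\frac1\alpha$,
which proves part 2.

If $m=\alpha n^\beta$, then
$3.6+\frac12\log\frac nm=\frac{1-\beta}{2\beta}\log m+O(1)$. For large $n$ the
factor $\kappa>1$ absorbs the $O(1)$ term, which proves part 3.
\end{proof}

\begin{remark}
Lemma~\ref{lem:dist} is needed only to obtain part 3 with natural logarithms.
With $L=3.6+\log(n/m)$, the trivial bound $W(S)\le|S|(1+t)^n$ already gives
\eqref{eq:PQ}. That version of the proof uses Lemma~\ref{lem:linear} alone. It
yields part 2 in full and, since $(\log2)^2<1/2$, part 3 with logarithms to
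base $2$.
\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}
Here $\log(n/m)\sim\frac{1-\beta}{\beta}\log m$. For the upper bound, apply
Theorem~\ref{thm:upper} with $\theta$ arbitrarily close to $1$, $\gamma$
arbitrarily close to $\log2$, and $C$ a large enough constant.

For the lower bound, let $w=\lceil(m+2)/\log_2(n/m)\rceil$. For large $n$ we
have $w\le m$, so $\binom nw\ge(n/m)^w\ge2^{m+2}$. Let $S$ consist of $2^{m+2}$
vectors of weight $w$, and put $z=(1-2f)^w$. For every $x\in S$, the vector
$Ax$ has the same law $p$: its bits are independent, and each is $0$ with
probability $(1+z)/2$.

We use the square-root form of the union bound from coding theory (Gallager
1965):
\[
\Pr[S(h)\ge1\mid b]\le\min\{1,|S|\,p(b)\}\le\sqrt{|S|\,p(b)}.
\]
Averaging over $b$ gives
\[
\Pr[S(h)\ge1]\le2\Bigl(\frac{\sqrt{1+z}+\sqrt{1-z}}2\Bigr)^m
=2\Bigl(\frac{1+\sqrt{1-z^2}}2\Bigr)^{m/2}\le2e^{-mz^2/8}.
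\]
Shattering $S$ therefore requires $mz^2\le8\log4<12$, and hence
$1-2f\le(12/m)^{1/(2w)}$. Since $w\sim m\log2/\log(n/m)$, we have
$(\log m)/w\to0$. It follows that
\[
f\ge(1-o(1))\,\frac{\log m}{4w}
=(1-o(1))\,\frac{1-\beta}{4\beta\log2}\,\frac{\log^2m}{m}.\qedhere
\]
\end{proof}

\end{document}
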